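\documentclass[reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\deln}{\partial_{\mathbf n}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dG}{\,\mathrm d\Gamma}
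\newcommand{\dr}{\,\mathrm dr}

\begin{document}

\title{\bfseries\Large Convergence to equilibrium for a\\
bulk-surface convective Cahn--Hilliard system:\\
A short proof from the energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
Knopf, Poiatti, Stange and Yayla proved that weak solutions of a bulk-surface convective Cahn--Hilliard system with analytic singular potentials converge in $H^2$ to a single steady state, provided that the velocity fields are regular and decay exponentially. We give a short proof that does not use parabolic regularity theory. First, a {\L}ojasiewicz--Simon inequality that is valid on a whole energy strip gives convergence in a dual norm. Next, the energy inequality and the semiconvexity of the energy give a Morrey-type bound for the dissipation. This bound turns convergence in the dual norm into convergence in $H^2$. The velocity fields only need an $L^2$-norm with a non-increasing integrable majorant.
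\end{small}

\tableofcontents

\section{Introduction}

Cahn--Hilliard models with dynamic boundary conditions describe phase separation in mixtures that interact with the wall of their container; see \cite{Wu} for a survey. If the mixture is also transported by a prescribed flow, one arrives at the \textit{bulk-surface convective Cahn--Hilliard model}
\begin{subequations}\label{CH}
\begin{alignat}{2}
&\partial_t\phi+\operatorname{div}(\phi\bv)=\Delta\mu
&&\qquad\text{in }\Om\times(0,\infty),\\
&\mu=-\Delta\phi+F'(\phi)
&&\qquad\text{in }\Om\times(0,\infty),\\
&\partial_t\psi+\operatorname{div}_\Ga(\psi\bw)=\Delta_\Ga\theta-\beta\deln\mu
&&\qquad\text{on }\Ga\times(0,\infty),\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\deln\phi
&&\qquad\text{on }\Ga\times(0,\infty),\\
&K\deln\phi=\alpha\psi-\phi,\qquad L\deln\mu=\beta\theta-\mu
&&\qquad\text{on }\Ga\times(0,\infty),\label{BC}
\end{alignat}
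\end{subequations}
whose well-posedness was studied in \cite{KS1,KS2,GKS}. Here $\Om\subset\R^d$, $d\in\{2,3\}$, has boundary $\Ga$. The unknowns are the phase fields $(\phi,\psi)$ and the chemical potentials $(\mu,\theta)$, while the velocity fields $(\bv,\bw)$ are given. The parameters $K,L$ range over $[0,\infty]$, and for the value $\infty$ the corresponding condition in \eqref{BC} means that the normal derivative vanishes. The potentials $F$ and $G$ are singular at $\pm1$, the main example being the logarithmic potential. The free energy is
\begin{equation}\label{ENERGY}
E(\phi,\psi)=\int_\Om\tfrac12|\nabla\phi|^2+F(\phi)\dx
+\int_\Ga\tfrac12|\nabla_\Ga\psi|^2+G(\psi)+\tfrac12\chi(K)(\alpha\psi-\phi)^2\dG,
\end{equation}
where $\chi(K)=1/K$ for $0<K<\infty$ and $\chi(0)=\chi(\infty)=0$.

Knopf, Poiatti, Stange and Yayla \cite[Theorem~5.9]{KPSY} proved that, for analytic potentials, $(\phi(t),\psi(t))$ converges in $H^2(\Om)\times H^2(\Ga)$ to a single steady state. They follow the scheme of Abels and Wilke \cite{AW}. Weak solutions are first shown to regularize, by difference quotients or by a Yosida approximation, depending on the regularity of $(\bv,\bw)$. The $\omega$-limit set is then identified and separated from $\pm1$. After that, an $H^3$-bound brings the trajectory into the range of a local {\L}ojasiewicz--Simon inequality.

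For the non-convective equation with Neumann conditions and non-constant mobility, Grasselli and Poiatti \cite{GP} showed that regularization can be avoided; see also \cite{GOPW}. They use the {\L}ojasiewicz--Simon inequality only at those times at which the dissipation is bounded, and they prove separation at these times by a De Giorgi iteration. This gives convergence in $H^1$. It gives neither separation at the remaining times nor convergence in $H^2$.

\paragraph{Main result and ideas of the proof.}
Theorem~\ref{THM} below contains \cite[Theorem~5.9]{KPSY} for all admissible $K,L,\alpha,\beta$. It requires no regularity of the velocity fields beyond $L^2$, and it replaces exponential decay by a non-increasing integrable majorant. Write $g$ for the square root of the dissipation rate. The proof has three steps.
\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item \textbf{Stationary estimates.}
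In Section~3, we show that sequences of states with $g\to0$ are precompact in $H^2$. Hence the {\L}ojasiewicz--Simon inequality holds for \emph{all} states whose energy is close to a given level, whether or not they are separated from $\pm1$.

\item \textbf{Finite length.}
Together with the energy inequality, this gives $g\in L^1(0,\infty)$, and thus convergence in a dual norm (Lemma~\ref{LEM:LENGTH}).

\item \textbf{A Morrey bound in place of regularization.}
The energy inequality and semiconvexity imply $\int_{t-h}^t g^2\dr\le C_\gamma h^\gamma$ for every $\gamma<1$ (Lemma~\ref{LEM:MORREY}). So every time $t$ is approached by times $s_k$ with $t-s_k\le 2^{-k}$ at which $g$ grows only slowly in $k$. A geometric series along these times gives separation and $H^2$-convergence for all large $t$.
\end{enumerate}
The evolution enters only through the two inequalities \eqref{SPEED} and \eqref{DISS}. We need no $\omega$-limit set, no uniqueness, no approximation of the system, no estimate for the differentiated equations and no De Giorgi iteration. Besides textbook inequalities, we quote only linear elliptic regularity and the abstract {\L}ojasiewicz--Simon inequality. No result of \cite{KPSY} is used. Its theorems on instantaneous regularization and on pullback attractors are not our subject.

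Several ingredients have known origins. Working at selected times with only the energy inequality is the idea of \cite{GP}. Lemmas~\ref{LEM:APRIORI} and \ref{LEM:PS}(a) reprove, by the usual test functions, what we need of the elliptic theory in \cite[Section~5]{GKS}, and the bound for the mean of the chemical potential is a variant of a standard one (see \cite{MZ}). Making the gradient inequality uniform by compactness is classical (see \cite{HJ}). Correcting the energy by the tail of the forcing goes back to \cite{HT,CJ}, and Lemma~\ref{LEM:LENGTH} is a forced version of \cite[Lemma~7.1]{FS}. Lemma~\ref{LEM:MORREY} is an integrated substitute for the monotonicity of the slope along convex gradient flows \cite{Brezis}, and the final summation is modeled on the proof of Campanato's embedding theorem. We are not aware of an earlier use of step (III) for Cahn--Hilliard equations.

\section{Notation, assumptions, and preliminaries}

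\subsection{Notation}

\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*]
\item We write $\LL^p=L^p(\Om)\times L^p(\Ga)$ and $\HH^k=H^k(\Om)\times H^k(\Ga)$, with elements $z=(z_\Om,z_\Ga)$. The inner product and the norm of $\LL^2$ are $(\cdot,\cdot)$ and $\norm{\cdot}$. Pointwise statements such as $|z|<1$ refer to both components. We abbreviate
\[
u=(\phi,\psi),\qquad \nu=(\mu,\theta),\qquad N(u)=(F'(\phi),G'(\psi)).
\]

\item We set $\HH^1_{K,\alpha}=\HH^1$ if $K>0$ and $\HH^1_{0,\alpha}=\{z\in\HH^1: z_\Om=\alpha z_\Ga\text{ on }\Ga\}$. This space carries the form
\[
(y,z)_{K,\alpha}=\int_\Om\nabla y_\Om\cdot\nabla z_\Om\dx
+\int_\Ga\nabla_\Ga y_\Ga\cdot\nabla_\Ga z_\Ga
+\chi(K)(\alpha y_\Ga-y_\Om)(\alpha z_\Ga-z_\Om)\dG
\]
with seminorm $\norm{\cdot}_{K,\alpha}$. The same notation is used with $(L,\beta)$ in place of $(K,\alpha)$. The energy \eqref{ENERGY} is finite and bounded below on
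$\KK=\{z\in\HH^1_{K,\alpha}:|z|\le1\text{ a.e.}\}$.
\end{enumerate}

\subsection{Assumptions}

The following hypotheses are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^{2,1}$, and $K,L\in[0,\infty]$, $\alpha\in[-1,1]$, $\beta\in\R$.

\item\label{A2} $F=F_1+F_2$ and $G=G_1+G_2$, where $F_2,G_2$ are real analytic on $\R$ and $F_1,G_1\in C([-1,1])$ are convex and real analytic on $(-1,1)$. The derivatives $F_1'$ and $G_1'$ vanish at $0$ and tend to $\pm\infty$ at $\pm1$.

\item\label{A3} There are $\kappa_1,\kappa_2>0$ with $|F_1'(\alpha s)|\le\kappa_1|G_1'(s)|+\kappa_2$ for $s\in(-1,1)$.

\item\label{A4} $(\bv,\bw)\in L^2_{\rm loc}(0,\infty;\mathbf L^2(\Om)\times\mathbf L^2(\Ga))$. There are $T_{\rm dec}\ge0$ and a non-increasing function $\eta\in L^1(T_{\rm dec},\infty)$ such that
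\[
\big(\norm{\bv(t)}_{\mathbf L^2(\Om)}^2+\norm{\bw(t)}_{\mathbf L^2(\Ga)}^2\big)^{1/2}\le\eta(t)
\qquad\text{for a.e. }t>T_{\rm dec}.
\]
\end{enumerate}

\subsection{Preliminaries}

\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item The space $Z=\{z\in\HH^1_{L,\beta}:\norm{z}_{L,\beta}=0\}$ consists of locally constant pairs, so it has finite dimension. If $\Ga$ is connected, then $Z=\R(\beta,1)$ for $L<\infty$ and $Z=\R^2$ for $L=\infty$. Let $P$ be the orthogonal projection of $\LL^2$ onto $Z^\perp$. The usual compactness argument gives the Poincar\'e inequality
\begin{equation}\label{POINC}
\norm{Pz}_{\HH^1}\le C\norm{z}_{L,\beta}\qquad\text{for }z\in\HH^1_{L,\beta}.
\end{equation}
As $\HH^1_{L,\beta}$ is dense in $\LL^2$, the formula
\[
\norm{w}_*=\sup\{(w,z):z\in\HH^1_{L,\beta},\ \norm{z}_{L,\beta}\le1\}
\]
defines a norm on $Z^\perp$, and $\norm{w}_*\le C\norm{w}$. By Ehrling's lemma, for every $\varepsilon>0$,
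\begin{equation}\label{EHR}
\norm{w}^2\le\varepsilon\norm{w}_{\HH^1}^2+C_\varepsilon\norm{w}_*^2
\qquad\text{for }w\in\HH^1\cap Z^\perp.
\end{equation}

\item Let $A$ be the non-negative self-adjoint operator in $\LL^2$ associated with the form $(\cdot,\cdot)_{K,\alpha}$ on $\HH^1_{K,\alpha}$. Its domain $D(A)$ consists of the $u\in\HH^2$ that satisfy the first condition in \eqref{BC}, and
\begin{equation}\label{ELL}
Au=(-\Delta\phi,\,-\Delta_\Ga\psi+\alpha\deln\phi),\qquad
\norm{u}_{\HH^2}\le C(\norm{Au}+\norm{u}).
\end{equation}
See \cite[Theorem~3.3]{KL}. If $K=\infty$ or $\alpha=0$, the two components decouple and this is classical.
\end{enumerate}

\subsection{Useful inequalities}

Agmon's inequality and the trace inequality $\norm{f}_{L^2(\Ga)}^2\le C\norm{f}_{L^2(\Om)}\norm{f}_{H^1(\Om)}$ give
\begin{equation}\label{INT}
[w]:=\norm{w}_{\LL^\infty}+\norm{w}_{\HH^1}+\norm{\deln w_\Om}_{L^2(\Ga)}
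\le C\norm{w}_{\HH^1}^{1/2}\norm{w}_{\HH^2}^{1/2}
\le C\norm{w}^{1/4}\norm{w}_{\HH^2}^{3/4}
\end{equation}
for $w\in\HH^2$. We also use the following case of \cite[Theorem~2]{FM}.

\begin{proposition}[Abstract {\L}ojasiewicz--Simon inequality]\label{PROP:LS}
Let a Banach space $X$ be continuously and densely embedded in a Hilbert space $H$, and let $U\subset X$ be an open neighborhood of $0$. Let $\mathcal E\in C^2(U)$, and let $\mathcal M:U\to H$ be real analytic with $\mathcal E'(w)y=(\mathcal M(w),y)_H$ for $w\in U$, $y\in X$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0):X\to H$ is Fredholm of index zero. Then there are $\varpi\in(0,\frac12]$ and $C>0$ such that
$|\mathcal E(w)-\mathcal E(0)|^{1-\varpi}\le C\norm{\mathcal M(w)}_H$
for all $w$ near $0$ in $X$.
\end{proposition}

\section{Stationary estimates}

Time plays no role in this section. We fix $u^\circ\in\LL^2$ with $|u^\circ|<1$ a.e., which determines the conserved masses. Constants $C$ depend only on $u^\circ$ and on the data in \ref{A1}--\ref{A3}.

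\begin{definition}[Regular states and steady states]
Let $\DD$ be the set of all $u\in D(A)$ such that $|u|<1$ a.e., $u-u^\circ\in Z^\perp$, and
\[
\nu(u):=Au+N(u)\in\HH^1_{L,\beta}.
\]
We put $g(u)=\norm{\nu(u)}_{L,\beta}$, and we call $u\in\DD$ a \textbf{steady state} if $g(u)=0$.
\end{definition}

\subsection{Semiconvexity and elliptic bounds}

\begin{lemma}\label{LEM:CONVEX}
For $u\in\DD$ and $z\in\KK$, we have
\begin{equation}\label{CONV1}
E(z)-E(u)\ge(\nu(u),z-u)+\tfrac12\norm{z-u}_{\HH^1}^2-C\norm{z-u}^2.
\end{equation}
If in addition $z-u\in Z^\perp$, then
\begin{equation}\label{CONV2}
E(u)-E(z)+\tfrac14\norm{z-u}_{\HH^1}^2\le\big(g(u)+C\big)\norm{z-u}_*.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{CONV1}, expand the quadratic part of $E$ at $u$, and use that $F_1,G_1$ are convex and that $F_2'',G_2''$ are bounded on $[-1,1]$. Then \eqref{CONV2} follows from $|(\nu(u),z-u)|\le g(u)\norm{z-u}_*$, from \eqref{EHR}, and from $\norm{z-u}_*\le C\norm{z-u}\le C$.
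\end{proof}

\begin{lemma}\label{LEM:APRIORI}
For $u\in\DD$ and $p\in[2,\infty]$, we have
\begin{align}
\norm{N(u)}_{\LL^p}&\le C\big(1+\norm{\nu(u)}_{\LL^p}+\norm{\deln\phi}_{L^p(\Ga)}\big),\label{NP}\\
\norm{\nu(u)}_{\HH^1}+\norm{u}_{\HH^2}&\le C\big(1+g(u)\big).\label{H2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: Proof of \eqref{NP}.}
It suffices to treat $p<\infty$ with $C$ independent of $p$. Write $\nu(u)=(\mu,\theta)$, and let $R$ denote the bracket in \eqref{NP}, which we may assume finite. Let $T$ be the projection of $\R$ onto $[-r,r]$, where $0<r<1$. The functions
\[
\Phi=|F_1'\circ T|^{p-2}\,F_1'\circ T,\qquad \Psi=|G_1'\circ T|^{p-2}\,G_1'\circ T
\]
are Lipschitz and non-decreasing, with $F_1'\Phi\ge|F_1'\circ T|^p$ and $G_1'\Psi\ge|G_1'\circ T|^p$ on $(-1,1)$.

Testing $-\Delta_\Ga\psi+G_1'(\psi)=\theta-G_2'(\psi)-\alpha\deln\phi$ with $\Psi(\psi)$ gives $\norm{G_1'(T\psi)}_{L^p(\Ga)}\le CR$. We let $r\to1$ and use \ref{A3} to obtain
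\[
\norm{G_1'(\psi)}_{L^p(\Ga)}+\norm{F_1'(\alpha\psi)}_{L^p(\Ga)}\le CR.
\]
Next, $\deln\phi\,\Phi(\phi)\le\deln\phi\,\Phi(\alpha\psi)$ on $\Ga$. Indeed, this is an equality for $K\in\{0,\infty\}$, and otherwise $\deln\phi$ has the sign of $\alpha\psi-\phi$. Testing $-\Delta\phi+F_1'(\phi)=\mu-F_2'(\phi)$ with $\Phi(\phi)$ therefore shows that $a=\norm{F_1'(T\phi)}_{L^p(\Om)}$ satisfies
\[
a^p\le CRa^{p-1}+\int_\Ga\deln\phi\,\Phi(\alpha\psi)\dG\le CRa^{p-1}+(CR)^p.
\]
Hence $a\le2CR$, and $r\to1$ yields \eqref{NP}.

\textbf{Step 2: Proof of \eqref{H2}.}
Write $\nu(u)=P\nu(u)+c$ with $c\in Z$. By \eqref{CONV1}, \eqref{POINC} and the lower bound for $E$,
\begin{equation}\label{MEAN}
(c,z-u^\circ)=(c,z-u)\le E(z)+C\big(1+g(u)\big)\qquad\text{for all }z\in\KK.
\end{equation}
For any $e\in Z\setminus\{0\}$, we have $(e,\operatorname{sign}e-u^\circ)>0$ because $|u^\circ|<1$ a.e. The pair $\operatorname{sign}e$ is an $\LL^2$-limit of elements of $\KK$: as $|\alpha|\le1$, its bulk component can be interpolated to the boundary value $\alpha\operatorname{sign}e_\Ga$ in a thin layer along $\Ga$. So the open sets $\{e\in Z:(e,z-u^\circ)>0\}$, $z\in\KK$, cover the unit sphere of $Z$. By compactness, there are finitely many $z_j\in\KK$ with $\norm{e}\le C\max_j(e,z_j-u^\circ)$ for all $e\in Z$. Now \eqref{MEAN} and \eqref{POINC} give the bound for $\nu(u)$.

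Finally, \eqref{ELL}, \eqref{NP} with $p=2$, and \eqref{INT} give
\[
\norm{u}_{\HH^2}\le C\big(1+g(u)+\norm{\deln\phi}_{L^2(\Ga)}\big)\le C\big(1+g(u)+\norm{u}_{\HH^2}^{3/4}\big),
\]
and Young's inequality completes the proof.
\end{proof}

The next lemma converts closeness in the dual norm into closeness in $\HH^2$.

\begin{lemma}\label{LEM:STAB}
Let $u_1,u_2\in\DD$, $M=1+g(u_1)+g(u_2)$ and $\delta=\norm{u_1-u_2}_*$. Then
\begin{alignat}{2}
\norm{u_1-u_2}_{\LL^\infty}&\le CM\delta^{1/8},\label{STAB1}\\
\norm{u_1-u_2}_{\HH^2}&\le C_rM\delta^{1/8}&&\qquad\text{if }|u_1|,|u_2|\le r<1.\label{STAB2}
\end{alignat}
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$. Adding \eqref{CONV2} for $(u,z)=(u_1,u_2)$ and for $(u,z)=(u_2,u_1)$ gives $\norm{w}_{\HH^1}^2\le CM\delta$, while \eqref{H2} gives $\norm{w}_{\HH^2}\le CM$. Thus $[w]\le CM\delta^{1/4}$ by \eqref{INT}. Since $\delta\le C$, this proves \eqref{STAB1}.

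Integration by parts shows that $|(z,Aw)|\le C\norm{z}_{\HH^1}[w]$ for every $z\in\HH^1$. If $|u_1|,|u_2|\le r$, then $\norm{N(u_1)-N(u_2)}\le C_r\norm{w}$. Using \eqref{H2} again, we get
\[
\norm{Aw}^2=\big(\nu(u_1)-\nu(u_2),Aw\big)-\big(N(u_1)-N(u_2),Aw\big)\le C_rM[w]\le C_rM^2\delta^{1/4}.
\]
Now \eqref{STAB2} follows from \eqref{ELL}.
\end{proof}

\subsection{A {\L}ojasiewicz--Simon inequality on energy strips}

\begin{lemma}\label{LEM:PS}
\textnormal{(a)} Every steady state $u$ satisfies $\norm{u}_{\LL^\infty}<1$.

\noindent\textnormal{(b)} If $u_n\in\DD$ and $g(u_n)\to0$, then a subsequence converges in $\HH^2$ to a steady state.
\end{lemma}

\begin{proof}
(a) It suffices to show that $N(u)$ is bounded. As $\nu(u)\in Z$ is bounded, \eqref{NP} reduces this to $\deln\phi\in L^\infty(\Ga)$. For $K>0$, that is immediate from \eqref{BC}. Let $K=0$. The trace theorem gives $\deln\phi\in L^4(\Ga)$, so $N(u)\in\LL^4$ by \eqref{NP}. Hence $\Delta_\Ga\psi\in L^4(\Ga)$ and $\Delta\phi\in L^4(\Om)$. Scalar $L^p$-theory \cite[Chapter~9]{GT} yields first $\psi\in W^{2,4}(\Ga)$ and then, since $\phi=\alpha\psi$ on $\Ga$, that $\phi\in W^{2,4}(\Om)\subset C^1(\overline\Om)$.

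(b) By \eqref{H2} and \eqref{POINC}, along a subsequence, $u_n\to u_*$ weakly in $\HH^2$ and uniformly, and $\nu(u_n)\to c\in Z$ in $\HH^1$. The sequence $N(u_n)=\nu(u_n)-Au_n$ is bounded in $\LL^2$, so $|u_*|<1$ a.e.\ by Fatou's lemma. Thus $N(u_n)\to N(u_*)$ a.e.\ and hence weakly in $\LL^2$. It follows that $u_*\in\DD$ and $\nu(u_*)=c$, so $u_*$ is a steady state. By (a), $N(u_n)\to N(u_*)$ uniformly. Therefore $Au_n\to Au_*$ in $\LL^2$, and \eqref{ELL} gives the claim.
\end{proof}

\begin{lemma}\label{LEM:LS}
For every $E_*\in\R$, there is an integer $n\ge3$ such that
\[
|E(u)-E_*|^{1-1/n}\le n\,g(u)\qquad\text{for all $u\in\DD$ with $|E(u)-E_*|\le1/n$.}
\]
\end{lemma}

\begin{proof}
Otherwise there are $u_n\in\DD$ such that $e_n=|E(u_n)-E_*|\le1/n$ and $e_n^{1-1/n}>n\,g(u_n)$. Then $g(u_n)\to0$. By Lemma~\ref{LEM:PS}, a subsequence converges in $\HH^2$ to a steady state $u_*$ with $\norm{u_*}_{\LL^\infty}<1$, and $E(u_*)=E_*$.

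We apply Proposition~\ref{PROP:LS} with $H=Z^\perp$, with $X=D(A)\cap Z^\perp$ carrying the $\HH^2$-norm, and with
\[
\mathcal E(w)=E(u_*+w),\qquad \mathcal M(w)=P\big(A(u_*+w)+N(u_*+w)\big).
\]
Since $D(A)$ is dense in $\LL^2$ and $\dim Z<\infty$, the space $X$ is dense in $H$ and has codimension $\dim Z$ in $D(A)$. Both maps are analytic near $0$, because $\HH^2\subset\LL^\infty$ and $F,G$ are analytic on $(-1,1)$. Clearly $\mathcal M$ is the gradient of $\mathcal E$, and $\mathcal M(0)=0$. The derivative $\mathcal M'(0)$ is the composition
\[
X\hookrightarrow D(A)\xrightarrow{\ A+N'(u_*)\ }\LL^2\xrightarrow{\ P\ }H.
\]
The middle map is a compact perturbation of the isomorphism $A+I$. So the three maps are Fredholm with indices $-\dim Z$, $0$ and $\dim Z$, and $\mathcal M'(0)$ has index zero. For large $n$ in the subsequence, we conclude with \eqref{POINC} that
\[
e_n^{1-1/n}\le e_n^{1-\varpi}\le C\norm{P\nu(u_n)}\le n\,g(u_n),
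\]
which is a contradiction.
\end{proof}

\section{Convergence to a steady state}

\subsection{Weak solutions and energy estimates}

We use the notion of solution from \cite[Definition~3.1]{KPSY}, keeping only the properties that we need.

\begin{definition}[Weak solution]\label{DEF:WS}
A pair $(u,\nu)$ is a \textbf{weak solution} of \eqref{CH} if the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item $u\in H^1_{\rm loc}(0,\infty;(\HH^1_{L,\beta})')\cap L^\infty(0,\infty;\HH^1_{K,\alpha})$ with $|u|<1$ a.e., $\nu\in L^2_{\rm loc}(0,\infty;\HH^1_{L,\beta})$, and $N(u)\in L^2_{\rm loc}(0,\infty;\LL^2)$.

\item For a.e.\ time and all $z\in\HH^1_{L,\beta}$, $y\in\HH^1_{K,\alpha}$,
\[
\langle\partial_tu,z\rangle+(\nu,z)_{L,\beta}=B(z),\qquad
(u,y)_{K,\alpha}=(\nu-N(u),y),
\]
where $B(z)=\int_\Om\phi\,\bv\cdot\nabla z_\Om\dx+\int_\Ga\psi\,\bw\cdot\nabla_\Ga z_\Ga\dG$.

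\item For a.e.\ $s>0$ and all $t\ge s$,
\[
E(u(t))+\int_s^t\norm{\nu}_{L,\beta}^2\dr\le E(u(s))+\int_s^tB(\nu)\dr.
\]
\end{enumerate}
Here $u$ is the weakly continuous representative, so $u(t)\in\KK$ for every $t$.
\end{definition}

Fix a weak solution and write $g(t)=\norm{\nu(t)}_{L,\beta}$. From now on, constants may depend on this solution, but not on time. Let $\TT$ be the set of times $s$ for which (iii) holds, $|u(s)|<1$ a.e., $u(s)\in D(A)$, and $Au(s)+N(u(s))=\nu(s)\in\HH^1_{L,\beta}$. By (i)--(iii) and the definition of $A$, this set has full measure. Since $\eta(t)\to0$, we may shift time so that $0\in\TT$ and \ref{A4} holds on $(0,\infty)$ with $\eta\le1$.

As $|u|\le1$, we have $|B(z)|\le\eta\norm{z}_{L,\beta}$. Hence (ii) gives $|\langle\partial_tu,z\rangle|\le(g+\eta)\norm{z}_{L,\beta}$, and so $u(t)-u(s)\in Z^\perp$ with
\begin{equation}\label{SPEED}
\norm{u(t)-u(s)}_*\le\int_s^t(g+\eta)\dr\qquad\text{for }0\le s\le t.
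\end{equation}
Likewise, (iii) gives
\begin{equation}\label{DISS}
\int_s^tg^2\dr\le E(u(s))-E(u(t))+\int_s^t\eta g\dr\qquad\text{for }s\in\TT,\ t\ge s.
\end{equation}
We apply Section~3 with $u^\circ=u(0)$. Then $u(s)\in\DD$ and $g(u(s))=g(s)$ for all $s\in\TT$.

\begin{lemma}[Finite length]\label{LEM:LENGTH}
We have $g\in L^2(0,\infty)\cap L^1(0,\infty)$.
\end{lemma}

\begin{proof}
Let $Y(t)=\int_t^\infty g^2\dr$ and $R(t)=\int_t^\infty\eta^2\dr$. Inserting $\eta g\le\frac12(\eta^2+g^2)$ into \eqref{DISS} shows that $Y(0)<\infty$ and that $E(u(s))+\frac12R(s)$ is non-increasing on $\TT$. So $E(u(s))$ has a limit $E_*$ as $s\to\infty$ in $\TT$. With $n$ from Lemma~\ref{LEM:LS} and $q=\frac n{2n-2}\in(\frac12,1)$, the same inequality gives
\[
Y(s)\le2\big(E(u(s))-E_*\big)+R(s)\le Cg(s)^{2q}+R(s)\qquad\text{for all large }s\in\TT.
\]
Given a large $t$, choose $s\in\TT\cap(t,2t)$ with $g(s)^2\le Y(t)/t$. By Young's inequality,
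\[
Y(2t)\le C\big(Y(t)/t\big)^q+R(t)\le\tfrac18Y(t)+Ct^{-1-2\kappa}+R(t),\qquad\kappa=\tfrac1{n-2}.
\]
We take $t=2^k$ and use $R(2^k)\le\sum_{j\ge k}2^j\eta(2^j)^2$. For $\ell_k=(2^kY(2^k))^{1/2}$ and large $k$, this yields
\[
\ell_{k+1}\le\tfrac12\ell_k+C2^{-\kappa k}+\sqrt2\sum_{j\ge k}2^{(k-j)/2}\,2^j\eta(2^j).
\]
The last two terms are summable in $k$, since $\sum_j2^j\eta(2^j)\le2\int_0^\infty\eta\dr$. Hence $\sum_k\ell_k<\infty$. Finally, $\int_{2^k}^{2^{k+1}}g\dr\le\ell_k$ by the Cauchy--Schwarz inequality.
\end{proof}

The following lemma replaces the regularization theory. It relies on the fact that $g(u)$ has coefficient exactly one in \eqref{CONV2}.

\begin{lemma}[Morrey bound]\label{LEM:MORREY}
For every $\gamma\in(0,1)$, there is $C_\gamma>0$ such that
\[
\int_{t-h}^t(1+g)^2\dr\le C_\gamma h^\gamma\qquad\text{for all $t\ge1$ and $0<h\le1$.}
\]
\end{lemma}

\begin{proof}
Fix $t$ and denote the left-hand side by $J(h)$. Let $s=t-h\in\TT$. By \eqref{SPEED} and $\eta\le1$,
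\[
\norm{u(t)-u(s)}_*\le\int_s^t(1+g)\dr\le\sqrt{hJ(h)}.
\]
Using \eqref{DISS}, and then \eqref{CONV2} for the states $u(s)\in\DD$ and $u(t)\in\KK$, we find
\[
J(h)\le E(u(s))-E(u(t))+\int_s^t(1+3g)\dr\le\big(g(s)+C\big)\sqrt{hJ(h)}.
\]
Thus $J(h)\le h(g(s)+C)^2$. Now $J'(h)=(1+g(s))^2$ for a.e.\ $h$, and $\gamma(x+C)^2\le(1+x)^2+C_\gamma$ for $x\ge0$. Therefore $\gamma J\le hJ'+C_\gamma h$ a.e., that is,
\[
\big(h^{-\gamma}J(h)\big)'\ge-C_\gamma h^{-\gamma}.
\]
Integration from $h$ to $1$ gives $h^{-\gamma}J(h)\le J(1)+C_\gamma/(1-\gamma)$. Since $g\in L^2(0,\infty)$, the quantity $J(1)$ is bounded independently of $t$.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}[Convergence to an equilibrium]\label{THM}
Assume \ref{A1}--\ref{A4}, and let $(\phi,\psi,\mu,\theta)$ be any weak solution of \eqref{CH}. Then there is a steady state $(\phi_\infty,\psi_\infty)$ with the same conserved masses such that $(\phi(t),\psi(t))\in\HH^2$ for all large $t$ and
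\[
\lim_{t\to\infty}\norm{(\phi(t),\psi(t))-(\phi_\infty,\psi_\infty)}_{\HH^2}=0.
\]
In particular, the solution is uniformly separated from $\pm1$ for all large times.
\end{theorem}

\begin{proof}
\textbf{Step 1: Convergence in the dual norm.}
By Lemma~\ref{LEM:LENGTH}, there are $t_n\in\TT$ with $t_n\to\infty$ and $g(t_n)\to0$. By Lemma~\ref{LEM:PS}, a subsequence of $u(t_n)$ converges in $\HH^2$ to a steady state $u_\infty$ with $\norm{u_\infty}_{\LL^\infty}<1$. Then \eqref{SPEED} gives, for $t\ge1$,
\begin{equation}\label{WEAK}
\sup_{s\ge t-1}\norm{u(s)-u_\infty}_*\le\rho(t):=\int_{t-1}^\infty(g+\eta)\dr,
\end{equation}
and $\rho(t)\to0$ as $t\to\infty$ by Lemma~\ref{LEM:LENGTH}.

\textbf{Step 2: A chain from $u_\infty$ to $u(t)$.}
Fix an arbitrary $t\ge1$. By Lemma~\ref{LEM:MORREY} with $\gamma=31/32$, for every $k\ge0$ there is $s_k\in\TT\cap(t-2^{-k},t)$ with
\[
1+g(s_k)\le C2^{k/64}.
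\]
Put $u_k=u(s_k)$ and $u_{-1}=u_\infty$. Since $g\in L^2(0,\infty)$, estimate \eqref{SPEED} gives $\norm{u_k-u(t)}_*\le C2^{-k/2}$ for $k\ge0$. Together with \eqref{WEAK}, this implies
\[
\delta_k:=\norm{u_k-u_{k-1}}_*\le C\min\{2^{-k/2},\rho(t)\}\le C2^{-k/4}\rho(t)^{1/2}.
\]
With $M_k=1+g(u_k)+g(u_{k-1})\le C2^{k/64}$, we obtain
\begin{equation}\label{SUM}
\sum_{k\ge0}M_k\delta_k^{1/8}\le C\rho(t)^{1/16}\sum_{k\ge0}2^{-k/64}\le C\rho(t)^{1/16},
\end{equation}
where $C$ does not depend on $t$.

\textbf{Step 3: Summation along the chain.}
By \eqref{STAB1} and \eqref{SUM}, we have $\norm{u_k-u_\infty}_{\LL^\infty}\le C\rho(t)^{1/16}$ for all $k$. So if $t$ is large, every $u_k$ satisfies
\[
|u_k|\le r:=\tfrac12\big(1+\norm{u_\infty}_{\LL^\infty}\big)<1.
\]
Now \eqref{STAB2} applies, and \eqref{SUM} gives $\sum_{k\ge0}\norm{u_k-u_{k-1}}_{\HH^2}\le C\rho(t)^{1/16}$. Hence $(u_k)$ converges in $\HH^2$. Its limit is $u(t)$, because $\norm{u_k-u(t)}_*\to0$. Therefore
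\[
\norm{u(t)-u_\infty}_{\HH^2}\le C\rho(t)^{1/16}\qquad\text{for all large }t,
\]
and the right-hand side tends to zero.
\end{proof}

\begin{remark}
Theorem~\ref{THM} contains \cite[Theorem~5.9]{KPSY}. The hypotheses made there on the domain, the parameters and the potentials imply \ref{A1}--\ref{A3}. Condition (D5) of that paper requires the $L^2$-norm $\eta(t)$ of $(\bv(t),\bw(t))$ to be eventually non-increasing with $\int^\infty e^{at}\eta(t)\,\mathrm dt<\infty$, and the theorem there takes $a>0$. This implies \ref{A4}, and it does so even for $a=0$. The regularity condition (D3) of that paper is not needed. Finally, the time-independent pair $(u_\infty,\nu(u_\infty))$ is a weak solution of \eqref{CH} with $(\bv,\bw)=(\mathbf 0,\mathbf 0)$ and with the masses of the initial datum. So $u_\infty$ belongs to the set $\mathcal N_m^{K,L}$ of stationary points defined in \cite{KPSY}.
\end{remark}

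\end{document}
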